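\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\HP}{H\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\oX}{\overline{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title{Exotic exchange relation planar algebras and\\ rigidity of the Haagerup planar algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an irreducible subfactor planar algebra has an exchange relation whenever each depth-2 bimodule occurs with multiplicity equal to the integer part of its dimension. As a consequence, the even part of the Haagerup subfactor, a category Morita equivalent to the even parts of the Asaeda--Haagerup subfactor, and all unitary near-group categories with multiplicity at least the order of the group are even parts of exchange relation planar algebras. We show that 6 is the smallest dimension in which both 2-box algebras of an exchange relation planar algebra can be non-abelian, answering two questions of Lu and Liu. Finally, we prove that the Haagerup planar algebra is isolated among Yang--Baxter relation planar algebras with 4-dimensional 2-boxes, unitary or not. So the one-parameter family conjectured by Lu and Liu does not exist in this class.
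\end{abstract}

\section{Introduction}

The skein-theoretic classification of subfactors began with the work of Bisch and Jones on planar algebras generated by one 2-box \cite{BJ00,BJ03}. Their examples satisfy Landau's exchange relation, as do all irreducible depth-2 planar algebras \cite{Lan02}. Exchange relation planar algebras with 4-dimensional 2-boxes were classified by Liu \cite{Liu16a}. Lu and Liu \cite{LL24} then characterized the exchange relation, for an abelian 2-box algebra, by the absence of cycles in certain fusion graphs, and settled the abelian case in dimension 5. Their lists consist of free and tensor products of group, Temperley--Lieb and dihedral planar algebras. Weaker relations have produced new families: see \cite{Liu16b} for the Yang--Baxter relation and \cite{LiL26} for the triangle relation.

A central aim of this program is to reach exotic subfactors. Liu and Penneys \cite{LP17} proved that the planar algebra $\HP$ of the even part of the Haagerup subfactor has a Yang--Baxter relation. Lu and Liu conjectured that $\HP$ belongs to a one-parameter family \cite[Conjecture 1]{LL24}. They also asked what happens to exchange relations when both 2-box algebras are non-abelian, so that fusion graphs are not available \cite[Questions 3 and 4]{LL24}.

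We show that exotic subfactors already appear at the level of exchange relations, once the 2-boxes are non-abelian. Let $X$ be the generating bimodule of an irreducible subfactor planar algebra $\cP$, and write
\[
X\oX\cong\bigoplus_a m_a\,a
\]
with $a$ simple of dimension $d_a$. One always has $m_a\le d_a$, and equality for all $a$ means depth at most 2. Our first result extends Landau's depth-2 examples to irrational index.

\begin{theorem}\label{thm:floor}
Suppose $m_a=\lfloor d_a\rfloor$ for every simple summand $a$ of $X\oX$. Then $\cP$ has depth at most 3, and it is an exchange relation planar algebra.
\end{theorem}

\begin{theorem}\label{thm:exotic}
Let $\mathcal C$ be a unitary fusion category whose group $G$ of invertible objects has order $n$. Suppose that one of the following holds.
\begin{enumerate}
\item[(1)] There is exactly one other simple object $\rho$, and $\rho^2\cong\bigoplus_{g} g\oplus m\rho$ with $m\ge n$.
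\item[(2)] The other simple objects are $n$ distinct objects $g\rho$, with $\rho^2\cong 1\oplus m\bigoplus_g g\rho$ and $m\ge1$. The associator on $G$ is trivial.
\end{enumerate}
Then $\mathcal C$ is the even part of an exchange relation planar algebra. Its 2-box algebra $\cP_{2,+}$ is $\C^n\oplus M_m(\C)$ in case (1), and $\C^n\oplus M_{mn}(\C)^{\oplus n}$ in case (2).
\end{theorem}

Table \ref{tab} gives four instances. The subfactors themselves come from known categories \cite{Izu01,GS12,GIS18}; the exchange relation is what is new. Case (1) shows that a classification of all exchange relation planar algebras must include that of the unitary near-group categories with $m\ge n$.

\begin{table}[ht]
\centering
\begin{tabular}{lccrl}
\toprule
Category & Case & $(G,m)$ & $\dim\cP_2$ & Index\\
\midrule
Even part of $E_6$ & (1) & $(\Z_2,2)$ & 6 & $4+2\sqrt3$\\
Even part of 2221 & (1) & $(\Z_3,3)$ & 12 & $(15+3\sqrt{21})/2$\\
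Even part of Haagerup & (2) & $(\Z_3,1)$ & 30 & $(33+9\sqrt{13})/2$\\
Asaeda--Haagerup $\mathcal{AH}_4$ & (2) & $(\Z_4,2)$ & 260 & $132+32\sqrt{17}$\\
\bottomrule
\end{tabular}
\caption{Exotic exchange relation planar algebras.}\label{tab}
\end{table}

The first row is as small as possible. This answers Questions 3 and 4 of \cite{LL24}.

\begin{theorem}\label{thm:six}
No exchange relation planar algebra with $\dim\cP_{2,\pm}\le5$ has both $\cP_{2,+}$ and $\cP_{2,-}$ non-abelian. There is one with $\dim\cP_{2,\pm}=6$.
\end{theorem}

We now turn to the conjecture. We have $\dim\HP_2=4$ and $\dim\HP_3=37$. Let $p_0,p_1,p_2$ be the minimal projections of $\HP_{2,+}$ other than the Jones projection.

\begin{theorem}\label{thm:rigid}
Let $\cP^{(k)}$ be a sequence of irreducible spherical planar algebras over $\C$, not necessarily unitary, with $\dim\cP^{(k)}_2\le4$ and $\dim\cP^{(k)}_3\le37$. Suppose each has three marked 2-boxes, and that the value of every closed diagram labelled by them converges to its value in $\HP$ with the labels $p_0,p_1,p_2$. Then $\cP^{(k)}\cong\HP$ for all large $k$.
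\end{theorem}

The conjecture is posed in the setting of Yang--Baxter relations with 4-dimensional 2-boxes, and we read it in that setting. There the bound $37$ is automatic, so Theorem \ref{thm:rigid} disproves it. The theorem also excludes families like those of \cite{Liu16b}, which are unitary only at special parameters and only after removing null vectors. The closest earlier result we know is in \cite{MPS17}, where the related category $H3$ appears as a sporadic case among categories generated by a trivalent vertex.

Theorem \ref{thm:floor} follows from the uncertainty principle of Jiang, Liu and Wu \cite{JLW16}: a 3-box obstructing the exchange relation would have small support in two directions at once. Theorem \ref{thm:six} uses the rank of the triple convolution form. Theorem \ref{thm:rigid} comes from one instance of the Zamolodchikov tetrahedron move. It forces three bimodules to stay invertible under deformation, after which Ocneanu rigidity applies.

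\section{Preliminaries}

\subsection{Planar algebras and bimodules}

See \cite{Jon99} for planar algebras. They are shaded and spherical, with $\dim\cP_{0,\pm}=1$ and circle parameter $\delta$. Irreducible means $\dim\cP_{1,\pm}=1$. We pass freely to the 2-category obtained by adding direct sums and summands, so that
\[
\cP_{2,+}=\End(X\oX),\qquad \cP_{2,-}=\End(\oX X),\qquad \cP_{3,+}=\End(X\oX X).
\]
Conversely, any simple 1-morphism $X$ in a rigid $C^*$-2-category with simple units defines an irreducible subfactor planar algebra in this way. Its even part is the category generated by $X\oX$.

We write $\tr$ for the unnormalized Markov trace, and $e=e_1,e_2,\dots$ for the Jones projections. Then $I_{n+1}=\cP_ne_n\cP_n$ is an ideal of $\cP_{n+1}$ containing $e_1,\dots,e_n$. The ideal $I_3$ is spanned by the morphisms that factor through $X$.

The one-click rotation $\F:\cP_{2,+}\to\cP_{2,-}$ turns convolution into multiplication. It satisfies $\F(1)=\delta e$ and $\F(e)=\delta^{-1}1$. For a subfactor planar algebra it is unitary, and $\F(x)^*=\F(\overline{x}^{\,*})$, where $\overline x$ is the contragredient.

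For an irreducible subfactor planar algebra put $\varepsilon_a=d_a-m_a$. By Frobenius reciprocity,
\begin{equation}\label{eq:Y}
aX\cong m_aX\oplus Y_a,\qquad \Hom(X,Y_a)=0,\qquad d(Y_a)=\varepsilon_a\delta .
\end{equation}
Thus $\varepsilon_a\ge0$, and the hypothesis of Theorem \ref{thm:floor} says that $\varepsilon_a<1$ for all $a$. Note that $\varepsilon_{\overline a}=\varepsilon_a$.

\subsection{Exchange and Yang--Baxter relations}

Consider the subalgebras $L=\cP_{2,+}\otimes1$ and $R=1\otimes\cP_{2,-}$ of $\cP_{3,+}$. An irreducible subfactor planar algebra is an \emph{exchange relation planar algebra} if it is generated by $\cP_2$ and $RL\subseteq LR+I_3$. In that case \cite[Proposition 2.24]{Liu16a}
\begin{equation}\label{eq:bound}
\dim\cP_3\le(\dim\cP_2)^2+(\dim\cP_2-1)^2 .
\end{equation}

A \emph{Yang--Baxter relation planar algebra} is generated by $\cP_2$ and satisfies $LRL=RLR$. It then has $\cP_{3,+}=LRL$, and likewise for the other shading \cite{Liu16b}. If $\dim\cP_2=4$, choose two generators modulo Temperley--Lieb. The 3-box space is spanned by $5+6\cdot2+3\cdot2^2+2^3=37$ diagrams with at most three generators.

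\section{Exchange relations from large multiplicities}

In this section and the next, $\cP$ is an irreducible subfactor planar algebra.

\subsection{An uncertainty principle}

The following lemma is a version of the Donoho--Stark uncertainty principle for $n$-boxes in \cite{JLW16}. We need it for legs of different types, so we include a proof. A morphism $\xi:1\to A_1A_2A_3A_4$ can be bent into morphisms
\[
\xi_{12}:\overline A_4\overline A_3\to A_1A_2,\qquad \xi_{23}:\overline A_1\overline A_4\to A_2A_3 .
\]
Let $S_{12}$ and $S_{23}$ be the dimensions of their ranges.

\begin{lemma}\label{lem:up}
If $A_1$ and $A_3$ are simple and $\xi\ne0$, then $S_{12}S_{23}\ge d(A_1)d(A_3)$.
\end{lemma}

\begin{proof}
Take singular value decompositions
\[
\xi_{12}=\sum_i\lambda_i\,t_it_i'^*,\qquad \xi_{23}=\sum_j\lambda_j'\,s_js_j'^* .
\]
Here $t_i,t_i'$ are isometries from a simple object $z_i$, and $s_j,s_j'$ are isometries from a simple object $w_j$. Bending preserves the inner product given by the trace. Hence
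\[
\|\xi\|^2=\sum_i\lambda_i^2d(z_i)=\sum_j\lambda_j'^2d(w_j)=\sum_{i,j}\lambda_i\lambda_j'\,T_{ij},
\]
where $T_{ij}$ is a tetrahedral diagram with vertices $t_i,t_i',s_j,s_j'$.

In this diagram the edge $A_1$ joins $t_i$ to $s_j'$, and the edge $A_3$ joins $t_i'$ to $s_j$. Cutting the other four edges writes $T_{ij}$ as an inner product $\langle v_1,v_3\rangle$. The diagram for $\|v_1\|^2$ is a loop $A_1$ carrying two bubbles. Since $A_1$ is simple, they are the scalars $d(z_i)/d(A_1)$ and $d(w_j)/d(A_1)$. Thus $\|v_1\|^2=d(z_i)d(w_j)/d(A_1)$, and similarly for $v_3$. The Cauchy--Schwarz inequality now gives
\[
\|\xi\|^2\le\frac{\sum_i\lambda_id(z_i)\cdot\sum_j\lambda_j'd(w_j)}{\sqrt{d(A_1)d(A_3)}}
\le\|\xi\|^2\sqrt{\frac{S_{12}S_{23}}{d(A_1)d(A_3)}} .\qedhere
\]
\end{proof}

\subsection{The criterion}

\begin{proposition}\label{prop:span}
If $\varepsilon_a<1$ for all $a$, then $\cP_{3,+}=LR+I_3$.
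\end{proposition}

\begin{proof}
Suppose $\xi\ne0$ is orthogonal to $LR$ and to $I_3$. Both subspaces are stable under left multiplication by the $*$-algebra $L$. So we may assume $\xi=q\xi$ for a minimal projection $q\in L$, and regard $\xi$ as a morphism $X\oX X\to aX$. Since $\xi\perp I_3$, its range lies in $Y_a$.

Bend the lower left string up and the upper right string down, to obtain $\hat\xi:\oX X\oX\to\oX a$. A product $xy$ with $x\in L$ and $y\in R$ consists of two boxes joined by one string. Our rotation puts the three free ends of $x$ on top and those of $y$ at the bottom. It therefore carries $LR$ onto the span of the morphisms that factor through $\oX$. Hence the range of $\hat\xi$ has no summand $\oX$, so it lies in the conjugate of $Y_{\overline a}$.

By \eqref{eq:Y}, both ranges have dimension at most $\varepsilon_a\delta$. Lemma \ref{lem:up} with legs $(\oX,a,X,\oX X)$ gives $\varepsilon_a^2\delta^2\ge\delta^2$, a contradiction.
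\end{proof}

\begin{proposition}\label{prop:depth}
Let $a,a'$ be simple summands of $X\oX$ with $\varepsilon_a\varepsilon_{a'}<1$. Then every simple summand of $aa'$ is a summand of $X\oX$.
\end{proposition}

\begin{proof}
Suppose $w$ is a simple summand of $aa'$ but not of $X\oX$. The inclusion $w\to aa'\to aX\oX$ gives a non-zero morphism $\xi:1\to aX\oX\overline w$. Since $\Hom(X,wX)=0$, the range of $\xi_{12}:wX\to aX$ lies in $Y_a$. The morphism $\xi_{23}:\overline aw\to X\oX$ factors through $a'$. Lemma \ref{lem:up} gives $\varepsilon_a\delta\,d_{a'}\ge d_a\delta$.

The same argument for $\overline w\subset\overline{a'}\,\overline a$ gives $\varepsilon_{a'}d_a\ge d_{a'}$. Multiplying the two inequalities gives $\varepsilon_a\varepsilon_{a'}\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:floor}]
By Proposition \ref{prop:depth}, the principal graph has no vertex at depth 4. Hence $\cP_{n+1,+}=I_{n+1}$ for $n\ge3$, and $\cP$ is generated by $\cP_{3,+}$. By Proposition \ref{prop:span}, $\cP$ is generated by 2-boxes and $RL\subseteq LR+I_3$.
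\end{proof}

\begin{remark}
The bound $\varepsilon_a<1$ cannot be relaxed to $\varepsilon_a\le1$. The action of the alternating group $A_4$ on six points gives a planar algebra with $m_a=1$ and $d_a=1,1,2,2$. Its 3-box space has dimension $(36+4)/2=20$. Only 18 fusion coefficients are non-zero, so $\dim(LR+I_3)\le\dim LRL=18$.
\end{remark}

\subsection{Near-group and quadratic categories}

\begin{proof}[Proof of Theorem \ref{thm:exotic}]
Write $d=d(\rho)$. In both cases $\rho$ is self-dual.

(1) Take $X=\rho$. Then $X\oX\cong\bigoplus_g g\oplus m\rho$, so $\varepsilon_g=0$. From $d^2=n+md$ we get $d>m\ge n$ and $\varepsilon_\rho=n/d<1$. Theorem \ref{thm:floor} applies.

(2) Since the associator on $G$ is trivial, $\bigoplus_g g$ is a Q-system. Write it as $\iota\overline\iota$ and take $X=\rho\iota$. The objects $\rho g$ are a permutation of the objects $g\rho$, so
\[
X\oX\cong\bigoplus_g\rho g\rho\cong\bigoplus_g g\rho^2\cong\bigoplus_g g\ \oplus\ mn\bigoplus_h h\rho .
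\]
The unit occurs once, so $X$ is simple. From $d^2=1+mnd$ we get $\varepsilon_{h\rho}=1/d<1$. Theorem \ref{thm:floor} applies again.
\end{proof}

\begin{remark}
For $n\ge2$ both 2-box algebras are non-abelian. In case (2) this is because $\oX X$ contains $mn$ copies of $\overline\iota\rho\iota$. In the Haagerup example, the subfactor $\rho$ with planar algebra $\HP$ is an intermediate subfactor of $X=\rho\iota$.
\end{remark}

\begin{remark}
The examples in case (1) with $n\ge2$ are new building blocks. They are not free products, since they have finite depth. They are not tensor products, since the even part has exactly one non-invertible simple object. They have irrational index and $\dim\cP_2>2$, so they are not depth-2, group-subgroup or Temperley--Lieb planar algebras.

Many more unitary categories of both types are constructed in \cite{EG11,EG14}. Infinite families are constructed in \cite{RW26,Hua26,GSY26}, and Theorem \ref{thm:exotic} applies to their unitary members. Unitarity of the Haagerup--Izumi categories is verified in \cite{GSY26} for odd $n\le43$.
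\end{remark}

\section{Classification for non-abelian 2-boxes of dimension 5}

The Jones projection spans a direct summand of $\cP_{2,\pm}$. So a non-abelian 2-box algebra of dimension at most 5 is $\C\oplus M_2(\C)$.

\begin{proposition}\label{prop:45}
If $\cP_{2,+}\cong\cP_{2,-}\cong\C\oplus M_2(\C)$, then $\dim\cP_3\ge45$.
\end{proposition}

\begin{proof}
We have $X\oX\cong1\oplus2a$ with $a$ self-dual. Thus $\dim\cP_3=13+8N$, where $N=\dim\Hom(1,a^3)$. We show that $N\ge4$.

Let $v:1\to(X\oX)^3$ be the three cups that join neighbouring copies of $X\oX$ cyclically. Up to the order of the factors, which will not matter,
\[
\tr\big(\F(x)\F(y)\F(w)\big)=v^*(x\otimes y\otimes w)v .
\]
For $x,y,w\in M_2(\C)$, only the component of $v$ in $\Hom(1,a^3)\otimes(\C^2)^{\otimes3}$ contributes. So this trilinear form has a density matrix $\Omega$ on $(\C^2)^{\otimes3}$ of rank at most $N$.

The contragredient is an involutive $*$-anti-automorphism of $M_2(\C)$. Hence we can choose Pauli matrices $\sigma_1,\sigma_2,\sigma_3$ with $\overline{\sigma_k}=s_k\sigma_k$, where $s=(-1,-1,-1)$ or $s=(1,1,-1)$. The map $\F$ is unitary and preserves the Temperley--Lieb elements. Therefore $\F(\sigma_k)=\eta_k\sigma_k'$, where $\eta_k^2=s_k$ and the $\sigma_k'$ are anticommuting self-adjoint unitaries in the other copy of $M_2(\C)$. For $\sigma_0=1-e$ we have
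\[
\F(\sigma_0)=(\delta-\delta^{-1})e-\delta^{-1}(1-e).
\]

Now evaluate the form on the $\sigma_k$ and divide by $(\delta^2-1)/\delta$. We get $\delta^2-2$ on $(\sigma_0,\sigma_0,\sigma_0)$, and $-s_k$ on the permutations of $(\sigma_0,\sigma_k,\sigma_k)$. We get $\pm\delta$ on $(\sigma_1,\sigma_2,\sigma_3)$, alternating under permutations, and zero otherwise. So $\Omega$ is a positive multiple of
\[
\delta^2-2-\sum_{i<j}\sum_{k=1}^3s_k\,\sigma_k^{(i)}\sigma_k^{(j)}\pm\delta\chi,
\qquad \chi=\sum_{k,l,m}\epsilon_{klm}\,\sigma_k\otimes\sigma_l\otimes\sigma_m .
\]
The operator $\chi$ is traceless, commutes with $SU(2)$, and vanishes on the symmetric cube. On the orthogonal complement it thus has eigenvalues $\pm\lambda$, each twice, for some $\lambda\ge0$. The operator $\sum_{i<j}\sum_k\sigma_k^{(i)}\sigma_k^{(j)}$ equals $3$ on the symmetric cube and $-3$ on its complement.

If $s=(-1,-1,-1)$, the displayed operator equals $\delta^2+1$ on the 4-dimensional symmetric cube. If $s=(1,1,-1)$, it equals $\delta^2+1$ on the two vectors with all spins equal. On the complement of the symmetric cube we have $\sum_{i<j}\sigma_3^{(i)}\sigma_3^{(j)}=-1$, so it has the eigenvalue $\delta^2-1+\delta\lambda>0$ at least twice there. In both cases $\Omega$ has rank at least 4.
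\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:six}]
An exchange relation with $\dim\cP_2=5$ forces $\dim\cP_3\le41$ by \eqref{eq:bound}. This contradicts Proposition \ref{prop:45} if both 2-box algebras are non-abelian.

The even part of the $E_6$ subfactor has $\rho^2\cong1\oplus g\oplus2\rho$. Theorem \ref{thm:exotic} gives an exchange relation planar algebra with $\cP_{2,\pm}\cong\C^2\oplus M_2(\C)$.
\end{proof}

\begin{remark}
It follows that the list in \cite[Theorem 1.3]{LL24} contains every exchange relation planar algebra with 5-dimensional 2-boxes.
\end{remark}

\section{Rigidity of the Haagerup planar algebra}

In this section $d=(3+\sqrt{13})/2$, $\kappa=1/d$ and $\omega=e^{2\pi i/3}$. Thus $\kappa^2=1-3\kappa$. The letters $a,b,c$ now denote 2-boxes.

\subsection{Relations on three strings}

We use Izumi's model of the even part of the Haagerup subfactor \cite{Izu01}, in the form given in \cite{EG11}. It consists of an endomorphism $\rho$ of a factor, an action $\theta$ of $\Z_3$, and Cuntz isometries $S\in\Hom(1,\rho^2)$ and $T_g\in\Hom(\theta_g\rho,\rho^2)$. They satisfy $\theta_g\rho=\rho\theta_{-g}$, $\theta_g(S)=S$, $\theta_g(T_h)=T_{h+2g}$ and
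\begin{equation}\label{eq:izumi}
\rho(T_g)=d^{-1/2}ST_{-g}^*+T_{-g}SS^*+\sum_{h,k}A(h+g,k+g)\,T_hT_{g+h+k}T_k^*,
\end{equation}
where
\[
A=\frac1{d-1}\begin{pmatrix}d-2&-1&-1\\-1&-1&\zeta\\-1&\overline\zeta&-1\end{pmatrix},
\qquad \zeta+\overline\zeta=1,\quad|\zeta|^2=d .
\]
Then $\HP_{n,\pm}=\End(\rho^n)$ and $\delta=d$. Adding a string on the left is applying $\rho$, and $p_g=T_gT_g^*$. By \cite{LP17}, $\HP$ is a Yang--Baxter relation planar algebra. Since
\[
\rho^3\cong4\rho\oplus\theta_0\oplus\theta_1\oplus\theta_2\oplus3\theta_1\rho\oplus3\theta_2\rho,
\]
we have $\HP_3/I_3\cong\C^3\oplus M_3(\C)\oplus M_3(\C)$. Put
\begin{equation}\label{eq:abc}
a=\sum_g\omega^gp_g,\qquad b=\rho(a^*),\qquad c=\rho(b^*) .
\end{equation}
These are unitaries of order 3 modulo the Jones projections, and $ac=ca$.

Let $\mu,\nu$ be the roots of $x^2=x+\kappa$, in either order. So $\mu+\nu=1$ and $\mu\nu=-\kappa$. For elements $s,t$ of an algebra with $s^3=t^3=1$, put $p=(1+s+s^{-1})/3$, and write $w\approx w'$ if $pwp=pw'p$. We say that $(s,t)$ has \emph{type} $(\mu,\nu)$ if
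\begin{gather}
(st)^3=1,\label{R1}\\
\begin{aligned}
t^{-1}st&\approx ts^{-1}t^{-1}\approx\mu t+\nu t^{-1},&\quad ts^{-1}t&\approx\kappa+(1-\kappa)t,\\
t^{-1}s^{-1}t&\approx tst^{-1}\approx\nu t+\mu t^{-1},&\quad t^{-1}st^{-1}&\approx\kappa+(1-\kappa)t^{-1},
\end{aligned}\label{R2}\\
(1+\kappa)\,t^{-1}st=\kappa(sts^{-1}+s^{-1}t^{-1})+\nu(st^{-1}s-\kappa t)+\mu(s^{-1}ts-\kappa t^{-1}s^{-1}).\label{R3}
\end{gather}

\begin{lemma}\label{lem:three}
In $\HP_3/I_3$, the pair $(a,b)$ has one of the two types and $(a^{-1},b^{-1})$ has the other. The central idempotent of the character $a=b=1$ is
\begin{equation}\label{R4}
z=\frac{p\,(3b+3b^{-1}+1+\kappa)\,p}{7+\kappa},\qquad p=\frac{1+a+a^{-1}}3 .
\end{equation}
The same holds after multiplying $a$ and $b$ by a common cube root of unity.
\end{lemma}

\begin{proof}
By \eqref{eq:izumi}, $\rho(T_{-g})S=T_gS$. So the three characters of $\HP_3/I_3$ are $a=b=\omega^g$. They satisfy all the asserted relations.

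For $g\neq0$, the space $\Hom(\theta_g\rho,\rho^3)$ has the basis $T_hT_{h+g}$, on which $a=\omega^h$. It also has the basis
\[
\rho(T_{-j})T_{g+j}=\sum_hA(h-j,g)\,T_hT_{h+g},
\]
on which $b=\omega^j$. Hence $b=U_gaU_g^*$, where $U_g=(A(h-j,g))_{h,j}$ is circulant and $U_2=U_1^*$. In the Fourier basis $v_k$, $k\in\Z_3$, we therefore have
\[
av_k=v_{k+1},\qquad bv_k=f_kv_{k+1},\qquad|f_k|=1,\qquad f_0f_1f_2=1 .
\]
The two representations have complex conjugate weights $f_k$. Multiplying $a$ and $b$ by $\omega$ only rescales the $v_k$, which proves the last assertion once the others are known.

Put $\alpha=\sum f_k$, $\beta=\sum f_k/f_{k+1}$ and $\gamma=\sum f_k^2$. For $g=1$,
\[
\alpha=\operatorname{Tr}(a^{-1}b)=3\sum_m\omega^{-m}|A(m,1)|^2=\frac{3\omega}{d-1}=(1+\kappa)\omega .
\]
Thus, in both representations,
\[
\alpha+\overline\alpha=-(1+\kappa),\qquad \alpha\overline\alpha=2-\kappa,\qquad\alpha^3=1+4\kappa .
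\]
For $g=1$ the weights are $\omega,\omega\tau,\omega\tau^{-1}$ with $\tau+\tau^{-1}=\kappa$. So they are distinct. Expanding symmetric functions of the $f_k$ gives
\begin{gather*}
\gamma=\alpha^2-2\overline\alpha=3\kappa+(1-\kappa)\alpha,\qquad
\beta+\overline\beta=\alpha\overline\alpha-3=\alpha+\overline\alpha,\\
|\beta|^2=9+\alpha^3+\overline\alpha^3-6\alpha\overline\alpha=14\kappa-1=(1+3\kappa)|\alpha|^2 .
\end{gather*}
Since $\beta$ and $\alpha$ have the same real part, $\beta=\mu\alpha+\nu\overline\alpha$ for real numbers with $\mu+\nu=1$. Then $|\beta|^2=(1-3\mu\nu)|\alpha|^2$, so $\mu\nu=-\kappa$. The same $\mu,\nu$ serve for both representations.

Take $(s,t)=(a,b)$. Relation \eqref{R1} follows from $f_0f_1f_2=1$. A word $w$ acts as a weighted shift, and $3pwp$ is $p$ times the sum of its weights. These sums are
\[
\begin{array}{c|cccccc}
w&t&t^{-1}&t^{-1}st,\ ts^{-1}t^{-1}&t^{-1}s^{-1}t,\ tst^{-1}&ts^{-1}t&t^{-1}st^{-1}\\\hline
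\text{sum}&\alpha&\overline\alpha&\beta&\overline\beta&\gamma&\overline\gamma
\end{array}
\]
This proves \eqref{R2}. It also shows that the right side of \eqref{R4} vanishes in both representations, which proves \eqref{R4}.

The difference of the two sides of \eqref{R3} sends $v_k$ to $D_kv_{k+1}$, where
\[
D_0=(1+\kappa)f_0/f_1-\kappa(f_2+f_2^{-1})-\nu(f_0^{-1}-\kappa f_0)-\mu(f_1-\kappa f_1^{-1})
\]
and $D_1,D_2$ are its cyclic shifts. We have
\begin{align*}
\textstyle\sum D_k&=(1+\kappa)\beta-\kappa(\alpha+\overline\alpha)-\nu(\overline\alpha-\kappa\alpha)-\mu(\alpha-\kappa\overline\alpha),\\
\textstyle\sum f_{k+2}D_k&=(1+\kappa)\overline\gamma-\kappa(\gamma+3)-\nu(\beta-\kappa\overline\alpha)-\mu(\overline\alpha-\kappa\overline\beta),\\
\textstyle\sum f_{k+2}^{-1}D_k&=(1+\kappa)\gamma-\kappa(\overline\gamma+3)-\nu(\alpha-\kappa\overline\beta)-\mu(\beta-\kappa\alpha).
\end{align*}
Substitute the formulas for $\beta$ and $\gamma$. In each line the coefficients of $1$, $\alpha$ and $\overline\alpha$ vanish. Since the $f_k$ are distinct, all $D_k$ are zero.

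Finally, in the basis $v_{-k}$ the pair $(a^{-1},b^{-1})$ has the same form, with weights $1/f_{-k-1}$. This replaces $\alpha$ by $\overline\alpha$ and preserves $\beta$. So it interchanges $\mu$ and $\nu$.
\end{proof}

Modulo $I_4$ we have $(b,c)=(\rho(a^{-1}),\rho(b^{-1}))$. Hence $(a,b)$ and $(b,c)$ have opposite types.

\subsection{The tetrahedron move}

The next lemma is a formal consequence of the relations above. This is what will allow us to perturb it.

\begin{lemma}\label{lem:tet}
Let $a,b,c$ be elements of an algebra with $a^3=b^3=c^3=1$ and $ac=ca$. Suppose $(a,b)$ has type $(\nu,\mu)$ and $(b,c)$ has type $(\mu,\nu)$. Suppose $z$ satisfies \eqref{R4} and $az=za=bz=zb=z$. Then $y=zcz$ and $y'=zc^{-1}z$ satisfy
\begin{equation}\label{eq:two}
y'-y=0,\qquad(1-2\kappa)z+3\kappa y-(1+\kappa)y'=0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $z$ absorbs $b$, the relations \eqref{R2} for $(b,c)$ may be used between two copies of $z$. Since $z$ absorbs $a$ and $a$ commutes with $c$, those for $(a,b)$ may be used between $zc^i$ and $c^jz$. We evaluate
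\[
W=z\,c^{-1}b^{-1}c^{-1}\,(a-1)\,bc\,z
\]
in two ways.

First, \eqref{R1} gives $c^{-1}b^{-1}c^{-1}=bcb$ and $bab=a^{-1}b^{-1}a^{-1}$. Hence
\[
W=zc\,(bab-b^2)\,cz=zc\,(b^{-1}-b^{-1})\,cz=0 .
\]

Second, move $c^{-1}$ past $a-1$ and apply \eqref{R3} to $c^{-1}bc$. Using $(a-1)c^{\pm1}z=0$, we obtain
\[
(1+\kappa)W=zc^{-1}b^{-1}(a-1)\big[\,b(\kappa c+\nu c^{-1})+b^{-1}(\mu c+\kappa c^{-1})\big]z .
\]
By \eqref{R2} for $(a,b)$,
\begin{align*}
b^{-1}(a-1)b&\approx K_1:=\nu b+\mu b^{-1}-1,\\
b^{-1}(a-1)b^{-1}&\approx K_2:=\kappa+(1-\kappa)b^{-1}-b .
\end{align*}
By \eqref{R1} and \eqref{R2} for $(b,c)$,
\begin{align*}
zc^{-1}K_1cz&=-z-2\kappa y+(1+2\kappa)y',\\
zc^{-1}K_1c^{-1}z&=\nu\big(\kappa z-y+(1-\kappa)y'\big),\\
zc^{-1}K_2cz&=\kappa z+\big((1-\kappa)\nu-\mu\big)y+\big((1-\kappa)\mu-\nu\big)y',\\
zc^{-1}K_2c^{-1}z&=-\kappa z+y-(1-\kappa)y' .
\end{align*}
Adding these with weights $\kappa,\nu,\mu,\kappa$ gives $(1+\kappa)W=(1+\kappa)^2(y'-y)$. Thus $y'=y$.

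Next, expand the middle $z$ in $yy'=zczc^{-1}z$ and $y^2=zczcz$ by \eqref{R4}. This gives
\begin{align*}
(7+\kappa)\,yy'&=(1+\kappa)z+3y+3y',\\
(7+\kappa)\,y^2&=3\kappa z+3(1-\kappa)y+(4+\kappa)y' .
\end{align*}
So the second identity in \eqref{eq:two} is $(7+\kappa)\,y(y'-y)=0$.
\end{proof}

\subsection{Nearby planar algebras}

We now prove Theorem \ref{thm:rigid}. Write $\cP=\cP^{(k)}$ with $k$ large. All limits are taken as $k\to\infty$.

Choose bases of $\HP_2$ and $\HP_3$ consisting of diagrams labelled by the $p_g$. Their Gram matrices for the trace pairing are invertible. By the dimension bounds, the same diagrams are bases of $\cP_2$ and $\cP_3$. The structure constants of all planar operations on these spaces converge to those of $\HP$.

Semisimple algebras are rigid, so $\cP_{2,\pm}$ and $\cP_{3,\pm}$ are semisimple with the same inclusion data as in $\HP$. Their minimal central idempotents converge to those of $\HP$. In particular, we may take the marked 2-boxes to be minimal idempotents $p_g$. With suitable indexing,
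\begin{equation}\label{eq:graph}
\begin{gathered}
X\oX\cong1\oplus\bigoplus_{i\in\Z_3}E_i,\qquad\oX X\cong1\oplus\bigoplus_{i\in\Z_3}E_i',\\
E_iX\cong XE_i'\cong X\oplus Z_i\oplus V_1\oplus V_2 .
\end{gathered}
\end{equation}
All these summands have scalar endomorphisms and non-zero dimension. The $E_i$ and $E_i'$ are self-dual, because the contragredient fixes their idempotents in the limit.

\begin{lemma}\label{lem:end}
For large $k$, $Z_i\oX\cong E_i$ and $\overline Z_iX\cong E_i'$.
\end{lemma}

\begin{proof}
Define $a,b,c\in\cP_{4,+}$ by the combinations of minimal idempotents that give \eqref{eq:abc} in $\HP$. Let $z\in\cP_{3,+}$ be the central idempotent of $Z_i$. After multiplying $a,b,c$ by a common cube root of unity, $a$ and $b$ act on $z$ as $1$.

\emph{Step 1.} Work in $\cP_{4,+}/I_4$, and put $y=zcz$ and $y'=zc^{-1}z$. Since $\HP$ has a Yang--Baxter relation, every fixed word in $a,b$ is a combination of words $a^jb^la^m$ with convergent coefficients. Likewise, every fixed word in $b,c$ is such a combination of words $b^jc^lb^m$.

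Consider a word containing two powers of $c$ separated by a word in $a,b$. Expand the middle word, commute the powers of $a$ outwards, and expand the resulting word in $b,c$. This lowers the number of powers of $c$. It follows that, for each fixed word $w$, the element $zwz$ is a combination of $z,y,y'$ with bounded coefficients.

The relations $a^3=b^3=c^3=1$, $ac=ca$ and $az=za=bz=zb=z$ hold exactly. By Lemma \ref{lem:three}, the remaining hypotheses of Lemma \ref{lem:tet} hold up to combinations of fixed words whose coefficients tend to zero. The proof of that lemma makes finitely many substitutions between two copies of $z$. So both identities \eqref{eq:two} hold up to errors of the form $o(1)z+o(1)y+o(1)y'$.

The coefficient matrix of $(y,y')$ in \eqref{eq:two} has determinant $1-2\kappa\ne0$. Solving the perturbed system gives $y=(1+o(1))z$ and $y'=(1+o(1))z$.

\emph{Step 2.} Return to $\cP_{4,+}$, and put
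\[
J=\{x\in\cP_{2,+}:z(1\otimes1\otimes x)z=0\}.
\]
We have $z\cP_{3,+}=\C z$, so $zI_4z=\C\,ze_3z$. Let $p_j$ be a spectral idempotent of $c$ for an eigenvalue other than 1. By Step 1, $J$ contains an element
\[
x=p_j-\lambda1-\lambda'e\qquad\text{with }\lambda\to0 .
\]
Taking the trace of $z(1\otimes1\otimes x)z=0$ gives $\tr x=0$. Hence $\lambda'\to d$.

Attaching a 2-box to the two ends of the fourth string shows that $J$ is an ideal for convolution. The convolution algebra is $\C^4$. Its characters are $\delta^{-1}\tr$ and three others $\chi_l$, which satisfy $\chi_l(1)=0$ and $\chi_l(e)=\delta^{-1}$. In $\HP$, Plancherel's formula reads
\[
1+d\sum_l|\chi_l(p_j)|^2=d,
\]
so $|\chi_l(p_j)|<1$. Thus $\chi_l(x)$ tends to the non-zero number $\chi_l(p_j)-1$, for all three $l$. The ideal $J$ therefore contains all elements of trace zero.

In particular $e-\delta^{-2}1\in J$, that is, $z=\delta^2ze_3z$. This says that $Z_i\oX$ is a summand of $X\oX$. Frobenius reciprocity and \eqref{eq:graph} identify it as $E_i$. The two shadings of $\HP$ are identical, so the same argument in the dual planar algebra gives $\overline Z_iX\cong E_i'$.
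\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
By Lemma \ref{lem:end} and \eqref{eq:graph},
\[
Z_i\oplus\bigoplus_jZ_iE_j'\cong Z_i\oX X\cong E_iX\cong X\oplus Z_i\oplus V_1\oplus V_2 .
\]
Each $Z_iE_j'$ is non-zero, so it is one of $X,V_1,V_2$. Frobenius reciprocity gives $Z_iE_i'\cong X$, and hence $Z_i\overline Z_iX\cong X$.

As $Z_i$ has non-zero dimension, $Z_i\overline Z_i\cong1\oplus N$ for some $N$. Then $NX=0$, and so $N=0$, because $N$ is a summand of $NX\oX$. Similarly, $Z_i\overline Z_iZ_i\cong Z_i$ gives $\overline Z_iZ_i\cong1$. Thus $Z_i$ is invertible.

Put $g_i=Z_i\overline Z_0$ and $\varrho=E_0\cong Z_0\oX\cong X\overline Z_0$. Then $E_i\cong g_i\varrho$, and \eqref{eq:graph} becomes
\[
\varrho^2\cong1\oplus\bigoplus_jg_j\varrho,\qquad
g_i\varrho^2\cong g_i\oplus\varrho\oplus V_1\overline Z_0\oplus V_2\overline Z_0 .
\]
Comparing with $i=0$ shows that each $g_i$ permutes the three objects $g_j\varrho$. An invertible object that fixes $\varrho$ is a summand of $\varrho^2$. It is then trivial, since the dimensions of the $E_j$ are close to $d$. So the $g_i$ form a group of order 3. Self-duality of $g\varrho$ gives $\varrho g\cong g^{-1}\varrho$.

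The even part of $\cP$ is therefore a fusion category with the Haagerup fusion rules. Since $X\cong\varrho Z_0$, the planar algebra $\cP$ is that of the object $\varrho$.

By Ocneanu rigidity, only finitely many fusion categories have given fusion rules \cite[Theorem 2.28]{ENO05}. Each has finitely many spherical structures. So the $\cP^{(k)}$, with their marked idempotents, fall into finitely many isomorphism classes. In a class that occurs infinitely often, all closed diagrams have the same values as in $\HP$. Then $\HP$ is a quotient of the planar subalgebra generated by the marked idempotents. The fusion rules give $\dim\cP_n=\dim\HP_n$ for all $n$, so $\cP\cong\HP$.
\end{proof}

\section{Outlook}

We have not classified all exchange relation planar algebras with non-abelian 2-boxes. By Theorem \ref{thm:exotic}, that would require classifying the near-group and Haagerup--Izumi categories. Two narrower problems seem more accessible.

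\begin{question}
Which irreducible subfactors satisfy $m_a=\lfloor d_a\rfloor$ for all $a$? Is the index always rational or quadratic?
\end{question}

\begin{question}
Suppose an exchange relation planar algebra has no non-trivial biprojection and is not Temperley--Lieb. Must it have finite depth?
\end{question}

The proof of Theorem \ref{thm:rigid} uses the explicit matrix $A$ for $\Z_3$. Liu and Penneys obtain Yang--Baxter relations from $3^G$ subfactors for all abelian groups $G$ of odd order.

\begin{question}
Is each of these planar algebras isolated among those with the same 2-box and 3-box dimensions?
\end{question}

\end{document}
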